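\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{flushleft}
{\Large\bf Effective potential and exact bound--state asymptotics
for Dirichlet strips and layers coupled through arbitrary windows}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\noindent
Two parallel Dirichlet strips or layers are coupled through an arbitrary
open subset of their common boundary. We show that in the whole
weak--coupling regime the eigenvalues below the threshold are those of a
Schr\"odinger operator, up to a small relative change of its coupling
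constant. The potential is built from the torsion function of
$\sqrt{-\Delta}$ on the window set. The ratio of the two ground--state
binding energies tends to one, uniformly in the number, shapes and
positions of the windows. For layers we also find the exponentially small
gap with its prefactor, and to all orders. This settles the conjecture of
Exner and Vugalter: it holds for strips, while for layers it holds for the
logarithm of the gap and fails for the gap itself.

\section{Introduction}

An opening in the wall between two hard--wall quantum waveguides binds a
particle, however small the opening is \cite{ESTV}. The strength of this
binding is not given by the usual weak--coupling theory \cite{Si}, because
a window changes the form domain and is not an additive perturbation.

Let $d$ be the larger of the two widths, and let $\gamma$ be the gap
between the ground state and the threshold $(\pi/d)^2$. Extending
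\cite{EV1}, Exner and Vugalter \cite{EV2} proved that
\begin{equation}\label{EV}
c\Big(\sum_k a_k^2\Big)^2\le\gamma\le C\Big(\sum_k a_k^2\Big)^2
\qquad\text{and}\qquad e^{-C/a^3}\le\gamma\le e^{-c/a^3},
\end{equation}
respectively, for strips with $N$ small windows of half--widths $a_k$ and
for layers with one small window of size $a$. By analogy with a shallow
potential well they conjectured that, for $N$ windows,
\begin{equation}\label{conj}
d^2\gamma\approx\Big(\sum_k c_{2,k}a_k^2\Big)^2
\qquad\text{and}\qquad
d^2\gamma\approx\exp\Big\{-\Big(\sum_k c_{3,k}a_k^3\Big)^{-1}\Big\}.
\end{equation}
They left open the coefficients, their dependence on the positions and
shapes of the windows, and the error terms.

Later work deals with fixed window patterns scaled by a small parameter.
Popov \cite{P1,P2,P3} constructed expansions for strips and layers, with
one, several or periodically arranged windows, by matching; the layer
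expansion is formal, cf.\ \cite{Bo}. Gadyl'shin \cite{Ga} treated a window
in a strip or a cylinder. The closest rigorous result is that of H\"anel
and Weidl \cite{HW}. They used the Dirichlet--to--Neumann operator to find
the asymptotics for the dilations of one bounded Lipschitz set, in strips
and in layers of equal widths. The leading coefficients in (\ref{conj})
go back to these papers. To our knowledge, the prefactor of the gap in
layers has not been rigorously determined even for one small disc.

Our aim is to find the asymptotics of the gap with no assumption on the
geometry. In Section~2 we prove that \emph{every} weakly coupling window
set acts as an explicit potential well. The set may be irregular, have
infinitely many components or have infinite measure. The comparison covers
all the eigenvalues, and it gives the ground--state gap up to a factor
$1+o(1)$ even when the gap is exponentially small. Section~3 records the
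explicit formula for strips. In Section~4 we express the gap in layers
through a convergent series. For instance, two layers of width $d$ joined
by a disc of radius $a$ have
\begin{equation}\label{disc}
\gamma=\frac{\pi}{d^2}\exp\Big\{-\frac{3d^3}{2\pi a^3}+\frac{3\pi d}{10a}
-\frac{\zeta(3)}{2\pi^2}+O(a/d)\Big\}.
\end{equation}
We also determine how far the windows may be spread before the conjectured
law, or the uniqueness of the bound state, is lost. The concluding section
compares the results with (\ref{conj}).

We start from the reduction to the window used in \cite{HW}. The
rank--one splitting in Sections~3 and~4 follows Simon \cite{Si}. Torsional
rigidities are known to govern related eigenvalue shifts in bounded
domains \cite{AO}. The main new step is the uniform replacement of the
nonlocal Green operator of the window by a local potential.

\section{An arbitrary window set}

Let $n=1$ (strips) or $n=2$ (layers), and let $W\subset\R^n$ be open and
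nonempty. We denote by $H=H(d_1,d_2;W)$ the Dirichlet Laplacian on
$$
\Sigma_W:=\big(\R^n\times(-d_2,d_1)\big)\setminus
\big((\R^n\setminus W)\times\{0\}\big).
$$
By scaling we take $d=\max\{d_1,d_2\}=\pi$, so the threshold is $1$. For a
general $d$, lengths in our formulae are to be multiplied by $\pi/d$ and
the resulting gaps by $(\pi/d)^2$. Put
$$
\nu:=\frac{\min\{d_1,d_2\}}{d},\qquad
\sigma:=\begin{cases}2,&\nu=1,\\ 1,&\nu<1,\end{cases}\qquad
\beta:=\frac{2\sigma}{\pi}.
$$
Unless stated otherwise, the positive constants $c,C$ and those in
$O(\cdot)$ depend on $\nu$ only. All the operators commute with complex
conjugation, so we use real functions.

Let $1-\gamma_j$ be the $j$th min--max value of $H$. For a bounded
$U\ge0$ let $-E_j(U)$ be the $j$th min--max value of $-\Delta-U$ on
$L^2(\R^n)$. Both $\gamma_j$ and $E_j(U)$ are nonnegative.

The size of $W$ will be measured by means of $\sqrt{-\Delta}$, whose form
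is
$$
\EE[g]=\int|\xi||\hat g|^2d\xi=\frac{c_n}{2}\iint
\frac{(g(x)-g(y))^2}{|x-y|^{n+1}}\,dx\,dy,\qquad
c_1=\frac1\pi,\quad c_2=\frac1{2\pi}.
$$
The corresponding Markov process is the Cauchy process, with transition
density $p_s(x)=c_ns(s^2+|x|^2)^{-(n+1)/2}$. Let $\HH_W$ be the closure of
$C_0^\infty(W)$ in $H^{1/2}(\R^n)$. For every open $W$, the restriction of
$\EE$ to $\HH_W$ is the form of the process killed on leaving $W$
\cite[Thms.~4.4.2, 4.4.3]{FOT}. Let $G$ be its Green operator, extended by
zero outside $W$, and put
$$
u=u_W:=G1,\qquad T=T(W):=\int u,\qquad
t=t(W):=\sup_x\int_{|y-x|<1}u(y)\,dy .
$$
The torsion function $u$ is the mean exit time from $W$. It solves
$\sqrt{-\Delta}\,u=1$ in $W$, vanishes outside, and does not depend on
$d_1,d_2$. We have $t\le T\le\infty$ and $T(aW)=a^{n+1}T(W)$. For the ball
$\{|x|<a\}$ it is known \cite{Ge} that
\begin{equation}\label{ball}
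u=\sqrt{a^2-x^2}\quad(n=1),\qquad u=\frac2\pi\sqrt{a^2-|x|^2}\quad(n=2).
\end{equation}

The widths enter through the functions
$$
M(s):=\sum_{i=1,2}\sqrt{s-1}\,\coth\big(d_i\sqrt{s-1}\big),\qquad
B(s):=M(s)+\frac\beta s .
$$
Let $h$ be the convolution kernel of the Fourier multiplier
$2|\xi|-B(|\xi|^2)$; it is computed in Lemma~\ref{kernel}. We use one
letter for a kernel and its convolution operator. The \emph{effective
potential} is
\begin{equation}\label{V}
V:=\frac\beta2\,u\,\Big(1+\frac12\,h*u\Big).
\end{equation}

\begin{theorem}\label{main}
There are $t_0,C_0>0$, depending on $\nu$ only, with the following
property. For every nonempty open $W\subset\R^n$ with $t\le t_0$,
\begin{equation}\label{all}
E_j\big((1-\delta)V\big)\le\gamma_j\le E_j\big((1+\delta)V\big),
\qquad j=1,2,\dots,
\end{equation}
where $\delta:=C_0t^{(n+2)/(n+1)}$, and
\begin{equation}\label{ratio}
\frac{\gamma_1}{E_1(V)}=\begin{cases}1+O(t^{3/2}),&n=1,\\
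1+O(t^{1/3}),&n=2.\end{cases}
\end{equation}
Along any sequence of nonempty open sets, $\gamma_1\to0$ if and only if
$t\to0$. Hence $\gamma_1/E_1(V)\to1$ whenever $\gamma_1\to0$.
\end{theorem}

\noindent
{\em Proof: (a) Reduction to the window.} Let $0<\kappa\le1$. We write
$N_-$ for the supremum of the dimensions of subspaces on which a form is
negative definite, and put $\NN(\kappa):=N_-(H-1+\kappa^2)$. Thus
$\gamma_j>\kappa^2$ if and only if $\NN(\kappa)\ge j$.

Extend $g\in H^{1/2}(\R^n)$ into the $i$th layer, with transverse
variable $z$, by
$$
\hat\psi_g(\xi,z):=\hat g(\xi)\,\frac{\sinh p(d_i-|z|)}{\sinh pd_i},
\qquad p:=\sqrt{|\xi|^2+\kappa^2-1}.
$$
The map $g\mapsto\psi_g$ is bounded into $H^1$. If $g\in C_0^\infty(W)$
and $\chi\in C_0^\infty(-d_2,d_1)$, $\chi(0)=1$, then
$\psi_g-g\chi\in H_0^1(\Sigma_\emptyset)$. By density,
$\psi_g\in H_0^1(\Sigma_W)$ for all $g\in\HH_W$. Conversely, traces at
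$z=0$ of elements of $H_0^1(\Sigma_W)$ belong to $\HH_W$. So
$H_0^1(\Sigma_W)$ is the direct sum of $H_0^1(\Sigma_\emptyset)$ and
$\{\psi_g:g\in\HH_W\}$.

Since $\psi_g$ solves $(-\Delta-1+\kappa^2)\psi_g=0$ in each layer, the
summands are orthogonal for the form of $H-1+\kappa^2$. This form is
positive on the first summand. Evaluating it on the second, we get
\begin{equation}\label{q}
\NN(\kappa)=N_-(q_\kappa),\qquad
q_\kappa[g]:=\int M(|\xi|^2+\kappa^2)|\hat g|^2d\xi,\quad g\in\HH_W .
\end{equation}
With $R_\kappa:=(-\Delta+\kappa^2)^{-1}$ and
$D_\kappa:=B(-\Delta+\kappa^2)-B(-\Delta)$, this form is
\begin{equation}\label{q2}
q_\kappa[g]=2\EE[g]-(g,hg)+(g,D_\kappa g)-\beta(g,R_\kappa g).
\end{equation}

To go on we need four lemmas. Put $\mu_{ij}:=\pi j/d_i$ for $i=1,2$ and
$j\ge1$. A prime on a sum means that the $\sigma$ terms with $\mu_{ij}=1$
are omitted. Let $\omega(x):=\min\{|x|^{-n/2},|x|^{-n-1}\}$.

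\begin{lemma}\label{kernel}
Both $|h|$ and the kernel of $(1-\Delta)^{-1/2}$ are bounded by $C\omega$,
and $0\le D_\kappa\le C\kappa^2(1-\Delta)^{-1/2}$. For $n=2$ and
$r=|x|>0$,
\begin{align}
h(x)&={\sum_{i,j}}'\,\frac{\mu_{ij}^2}{\pi d_i}\,
K_0\Big(r\sqrt{\mu_{ij}^2-1}\Big)-\frac1{\pi r^3}\label{h1}\\
&=\frac{e^{-r}}{2\pi r}-\frac{\beta}{2\pi}K_0(r)+h_1(r),\label{h2}
\end{align}
where $h_1$ is bounded and $h_1(r)=h_1(0)+O(r)$. The kernel for $n=1$ is
the integral of this one over the second coordinate.
\end{lemma}
{\em Proof:} The partial fractions of $\coth$ give
$$
M(s)=\sum_{i}\frac1{d_i}\Big[1+2\sum_{j}\Big(1-
\frac{\mu_{ij}^2}{s-1+\mu_{ij}^2}\Big)\Big].
$$
Adding $\beta/s$ removes the pole at zero. Termwise differentiation gives
$0<B'(s)\le C\sum_j(s+j^2)^{-1}\le C(1+s)^{-1/2}$ for $s\ge0$, which
proves the bound on $D_\kappa$.

Let $n=2$. The first two terms of (\ref{h2}) are the kernels of
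$(1+|\xi|^2)^{-1/2}$ and $-\beta(1+|\xi|^2)^{-1}$. The multiplier left for
$h_1$ is radial and $O((1+|\xi|)^{-3})$. Hence $h_1$ is bounded and
$|h_1(r)-h_1(0)|\le C\int(1-\cos\xi\cdot x)|\xi|^{-3}d\xi=Cr$. The series
for $B(|\xi|^2)$ converges in the sense of tempered distributions, and
$|\xi|$ has the kernel $-c_2r^{-3}$ away from the origin. This gives
(\ref{h1}). The two formulae imply $|h|\le C\min\{r^{-1},r^{-3}\}$.

Integration over $x_2$ restricts a multiplier to $\xi_2=0$. The bounds for
$n=1$ then follow from
$\min\{r^{-1},r^{-3}\}\le\min\{r^{-3/2},r^{-3}\}$. \QED

\begin{lemma}\label{schur}
Let $t\le1$ and $\theta:=t^{(n+2)/(2n+2)}$. Then $u\le Ct^{1/(n+1)}$,
$\omega*u\le C\theta$, and $0\le G\le u$ in the form sense. For an even
kernel $F$,
\begin{equation}\label{S}
\|G^{1/2}FG^{1/2}\|\le\|u^{1/2}Fu^{1/2}\|\le\sup_W\,|F|*u .
\end{equation}
\end{lemma}
{\em Proof:} The Markov property at time $s$ gives $u\le s+p_s*u$. For
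$s\le1$ we have $p_s(x)\le Cs^{-n}(1+|x|)^{-n-1}$, so $u\le s+Cs^{-n}t$.
Choose $s=t^{1/(n+1)}$. Splitting the convolution at the distances $s$ and
$1$, we then find $\omega*u\le C(s^{1+n/2}+s^{-n/2}t+t)\le C\theta$.

The operator $G$ is symmetric and positivity preserving with $G1=u$, so
$2|f(x)f(y)|\le f(x)^2+f(y)^2$ yields $G\le u$. Therefore
$u^{-1/2}G^{1/2}$ is a contraction on $L^2(W)$, which gives the first
inequality in (\ref{S}). The second is the Schur test. \QED

The next two lemmas show that $G$ is close to multiplication by $u$. Write
$$
\|f\|_u^2:=\int uf^2,\qquad
J[f]:=\iint u(x)u(y)\frac{(f(x)-f(y))^2}{|x-y|^{n+1}}\,dx\,dy .
$$

\begin{lemma}\label{gsr}
If $t\le1$ and $f\in H^1(\R^n)$, then $0\le\|f\|_u^2-(f,Gf)\le J[f]$.
\end{lemma}
{\em Proof:} Since $u$ is bounded, we may take $f\in C_0^\infty(\R^n)$.
Suppose first that $W$ is bounded, so that $u,uf,uf^2\in\HH_W$. Expanding
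the integrands gives the ground--state representation (cf.\ \cite{FS})
$$
\EE[uf]=\EE(u,uf^2)+\frac{c_n}2J[f]=\|f\|_u^2+\frac{c_n}2J[f].
$$
Hence $(f,Gf)\ge2(f,uf)-\EE[uf]\ge\|f\|_u^2-J[f]$. In general, apply this
to $W\cap\{|x|<r\}$. The Green operators of these sets are bounded by $G$,
and their torsion functions increase to $u$ as $r\to\infty$. \QED

\begin{lemma}\label{J}
If $t\le1$ and $f\in H^2(\R^n)$, then
$$
J[f]\le Ct^{3/2}\big(\|\Delta f\|^2+\|\nabla f\|^2+\|f\|_u^2\big).
$$
\end{lemma}
{\em Proof:} Put $P:=\|\Delta f\|^2+\|\nabla f\|^2$. Let $Q_i$ be the unit
cube centred at $i\in\mathbb Z^n$ and $f_i$ the mean of $f$ over it. Let
$\eta_i$ be the H\"older seminorm of order $3/4$ of $f$ on the concentric
cube $Q_i^*$ of side $3$. By the Morrey and Sobolev inequalities,
$\eta_i\le C\|\nabla f\|_{H^1(Q_i^*)}$, so $\sum_i\eta_i^2\le CP$.

With $s=t^{1/(n+1)}$, the region $|x-y|\le1$ contributes to $J[f]$ at most
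$$
CPt\,\sup_x\int_{|x-y|\le1}\frac{u(y)\,dy}{|x-y|^{n-1/2}}
\le CPt\,\big(s^{3/2}+s^{1/2-n}t\big)\le CPt^{3/2}.
$$
For $x\in Q_i$ and $y\in Q_{i+m}$ we have
$(f(x)-f(y))^2\le C\big(\eta_i^2+\eta_{i+m}^2+(f_i-f_{i+m})^2\big)$.
Moreover,
$\sum_i(f_i-f_{i+m})^2\le\|f(\cdot+m)-f\|^2\le|m|^2\|\nabla f\|^2$. So the
region $1<|x-y|\le t^{-1/2}$ contributes at most
$$
CPt^2\sum_{|m|\le t^{-1/2}+2}(1+|m|)^{1-n}\le CPt^{3/2}.
$$
The rest is bounded by
$$
4\|f\|_u^2\,\sup_x\int_{|x-y|>t^{-1/2}}\frac{u(y)\,dy}{|x-y|^{n+1}}
\le Ct^{3/2}\|f\|_u^2 .
$$
\QED

{\em (b) Proof of Theorem~\ref{main}, continued: the comparison.} Put
$\Gamma:=\frac12G^{1/2}(h-D_\kappa)G^{1/2}$. By Lemmas~\ref{kernel}
and~\ref{schur},
\begin{equation}\label{Gam}
\|\Gamma\|\le C\theta,\qquad\|G^{1/2}D_\kappa G^{1/2}\|\le C\kappa^2\theta .
\end{equation}
Take $t_0$ so small that $\|\Gamma\|\le\frac12$ and
$\beta u/4\le V\le\beta u\le\frac12$. Then
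$Y:=2^{-1/2}G^{1/2}(1-\Gamma)^{-1/2}$ maps $L^2(W)$ bijectively onto
$\HH_W$, and (\ref{q2}) gives
$q_\kappa[Y\phi]=\|\phi\|^2-\beta\|R_\kappa^{1/2}Y\phi\|^2$. The nonzero
parts of $Y^*R_\kappa Y$ and $R_\kappa^{1/2}YY^*R_\kappa^{1/2}$ are
unitarily equivalent. Consequently
\begin{equation}\label{X}
\NN(\kappa)=N_-(-\Delta+\kappa^2-\beta X),\qquad
X:=YY^*=\tfrac12G^{1/2}(1-\Gamma)^{-1}G^{1/2},
\end{equation}
where the operator acts in $L^2(\R^n)$ and $0\le X\le u$.

By the Neumann series and (\ref{Gam}),
$$
(f,Xf)=\tfrac12(f,Gf)+\tfrac14(Gf,hGf)+O(\theta^2+\kappa^2\theta)\|f\|_u^2 .
$$
Write $G=u^{1/2}\Pi u^{1/2}$ with $0\le\Pi\le1$, and let $v:=u^{1/2}f$.
Lemma~\ref{gsr} gives $\|(1-\Pi)v\|^2\le(v,(1-\Pi)v)\le J[f]$. By (\ref{S}),
$$
|(Gf,hGf)-(uf,h\,uf)|\le C\theta J[f]^{1/2}\|f\|_u .
$$
Further, since $|h(x)|\le C|x|^{-n-1}$,
\begin{align*}
\int u\,(h*u)f^2-(uf,h\,uf)
&=\frac12\iint h(x-y)u(x)u(y)(f(x)-f(y))^2dx\,dy\\
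&=O(J[f]).
\end{align*}
Altogether,
\begin{equation}\label{XV}
|\beta(f,Xf)-(f,Vf)|\le CJ[f]+C(\theta^2+\kappa^2\theta)\|f\|_u^2 .
\end{equation}

Let now $Z$ be any operator with $0\le Z\le\beta u$, and let $f\ne0$ lie in
the spectral subspace of $\mathcal L:=-\Delta+\kappa^2-Z$ for
$(-\infty,0)$. Then $f\in H^2$ and
$$
\|\nabla f\|^2+\kappa^2\|f\|^2<(f,Zf)\le\beta\|f\|_u^2 .
$$
On this subspace $-1\le\mathcal L\le0$, so
$\|\mathcal Lf\|^2\le-(f,\mathcal Lf)\le(f,Zf)$. Also
$\|Zf\|^2\le(f,Zf)$. It follows that
$\|\Delta f\|^2\le\|\mathcal Lf+Zf\|^2\le4\beta\|f\|_u^2$. As
$t^{3/2}\le\theta^2$, Lemma~\ref{J} gives $J[f]\le C\theta^2\|f\|_u^2$.
Next, (\ref{S}) for $(1-\Delta)^{-1/2}$ implies
$$
\|f\|_u^2\le C\theta\big(\|\nabla f\|^2+\|f\|^2\big)
\le C\theta\kappa^{-2}\|f\|_u^2,
$$
so $\kappa^2\le C\theta$. Thus (\ref{XV}) becomes
$$
|\beta(f,Xf)-(f,Vf)|\le\delta\,(f,Vf),\qquad\delta=C_0\theta^2,
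$$
with $C_0$ independent of $Z$, $\kappa$ and $W$. Decrease $t_0$ so that
$\delta\le\frac18$. Taking first $Z=(1-\delta)V$ and then $Z=\beta X$, we
obtain from (\ref{X})
$$
N_-\big(-\Delta+\kappa^2-(1-\delta)V\big)\le\NN(\kappa)\le
N_-\big(-\Delta+\kappa^2-(1+\delta)V\big)
$$
for all $\kappa\in(0,1]$. The numbers in (\ref{all}) lie in $[0,1)$, so
this proves (\ref{all}).
\medskip

{\em (c) The ground state.} Put $U:=(1-\delta)V$,
$\alpha:=(1+\delta)/(1-\delta)$, $\kappa^2:=E_1(U)$ and
$\kappa'^2:=E_1(\alpha U)$. Both $\gamma_1$ and $E_1(V)$ lie in
$[\kappa^2,\kappa'^2]$, so we have to bound $\kappa'/\kappa$.

Choose the origin so that $\int_{|x|<1}u\ge t/2$, and take the trial
function $f=(1-\ln_+|x|/\ln r_0)_+$ with $r_0\ge e$. It has
$(f,Uf)\ge ct$, $\|\nabla f\|^2\le2\pi/\ln r_0$ and
$\|f\|^2\le\pi r_0^2$. The choice $\ln r_0=4\pi/(ct)$ gives
\begin{equation}\label{apriori}
\gamma_1\ge\kappa^2\ge e^{-C/t}.
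\end{equation}
By the Birman--Schwinger principle, the continuous function
$b(s):=\|U^{1/2}R_sU^{1/2}\|$ satisfies $b(\kappa)=1$ and
$b(\kappa')=1/\alpha$. For $n=1$ the kernel of $sR_s$ is positive and
decreases with $s$. Hence $\kappa'\le\alpha\kappa$, which is
(\ref{ratio}).

For $n=2$ the kernel of $R_s$ is $K_0(sr)/2\pi$. The asymptotics of $K_0$
and $K_0'$ at zero and infinity give
$-zK_0'(z)\ge cK_0(z)/(1+\ln_+z^{-1})$ for all $z>0$. By (\ref{apriori}),
the right side is at least $ctK_0(z)$ when $z\ge\kappa^2$. Integrating, we
get
$$
K_0(\kappa'r)\le\vartheta K_0(\kappa r)\quad\text{for }r\ge\kappa,
\qquad\vartheta:=(\kappa/\kappa')^{ct}.
$$
For $r<\kappa$ we use $K_0(\kappa'r)\le K_0(\kappa r)$. The kernels being
positive, we find for small $t_0$
$$
\frac1\alpha=b(\kappa')\le\vartheta\,b(\kappa)+(1-\vartheta)\|U\|_\infty
\int_0^\kappa K_0(\kappa r)\,r\,dr\le\frac{1+\vartheta}2 .
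$$
So $\vartheta\ge1-4\delta$ and
$\ln(\kappa'/\kappa)\le C\delta/t\le Ct^{1/3}$, as claimed.
\medskip

{\em (d) The weak--coupling regime.} If $t\le t_0$, then
$e^{-C/t}\le\gamma_1\le2\|V\|_\infty\le Ct^{1/(n+1)}$. Suppose
$t_0<t\le\infty$, and put $W_r:=W\cap\{|x|<r\}$. The exit time from $W_r$
is the smaller of the exit times from $W$ and from the ball. By
(\ref{ball}), $0\le u_{W_r}-u_{W_s}\le\sqrt{r^2-s^2}$ for $s<r$. Thus
$t(W_r)$ increases continuously from $0$ to $t$, and it equals $t_0$ for
some $r$. Domain monotonicity gives
$\gamma_1(W)\ge\gamma_1(W_r)\ge e^{-C/t_0}$. \QED

\section{Explicit asymptotics for strips}

For a bounded $W$ put $\rho:=2+\operatorname{diam}W$. By an
\emph{$N$--window configuration} we mean
\begin{equation}\label{conf}
W=\bigcup_{k=1}^NW_k,\qquad W_k=x_k+a_kM_k,\qquad a:=\max_ka_k\to0,
\end{equation}
with fixed distinct centres $x_k$ and fixed nonempty bounded open sets
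$M_k$. For such configurations the error terms may depend on the $x_k$ and
$M_k$, but they are uniform in the ratios of the $a_k$. We write
$T_k:=a_k^{n+1}T(M_k)$, $T_*:=\sum_kT_k$ and $r_{kl}:=|x_k-x_l|$.

\begin{theorem}\label{strips}
Let $n=1$ and $F_1(x):=\frac12h(x)-\frac\beta4|x|$. If $T\rho$ is small
enough, then $H$ has exactly one eigenvalue below the threshold, it is
simple, and
\begin{equation}\label{2D}
\sqrt{\gamma_1}=\frac{\sigma}{2\pi}\big(T+(u,F_1u)\big)
+O\big(T^{5/2}+T^3\rho^2\big).
\end{equation}
For (\ref{conf}) with $M_k=(-1,1)$ this gives
$\sqrt{\gamma_1}=\frac\sigma4\big(1+O(a^2|\ln a|)\big)\sum_ka_k^2$.
\end{theorem}

The proof uses two lemmas, which hold for both $n=1$ and $n=2$.

\begin{lemma}\label{rank}
Let $W$ be bounded with $t\le1$, and let $F$ be an even kernel with
$\varphi:=\sup_W|F|*u\le\frac12$. The $m$th term of
$$
S:=\sum_{m=0}^\infty\big(1,G(FG)^m1\big)=T+(u,Fu)+(Fu,GFu)+\dots
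$$
is at most $T\varphi^m$ in modulus, and $\frac23T\le S\le2T$. Suppose that
for some $\lambda>0$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{hyp}
\Big|\tfrac12q_\kappa[g]-\EE[g]+(g,Fg)+\lambda\Big(\int g\Big)^2\Big|
\le\frac\varepsilon2\,\EE[g],\qquad g\in\HH_W .
\end{equation}
Then $\NN(\kappa)\le1$. Moreover, $\NN(\kappa)=1$ if
$\lambda S>1+\varepsilon$, and $\NN(\kappa)=0$ if
$\lambda S<1-\varepsilon$.
\end{lemma}
{\em Proof:} We have $\|G^{1/2}1\|^2=T$ and
$S=\big(G^{1/2}1,(1-G^{1/2}FG^{1/2})^{-1}G^{1/2}1\big)$, so the bounds
follow from (\ref{S}). The form $\EE_F[g]:=\EE[g]-(g,Fg)$ is at least
$\frac12\EE[g]$, and $S$ is the maximum of $(\int g)^2/\EE_F[g]$. By
(\ref{hyp}), $\frac12q_\kappa[g]$ lies between the two forms
$(1\mp\varepsilon)\EE_F[g]-\lambda(\int g)^2$. Now use (\ref{q}). \QED

\begin{lemma}\label{split}
For the configuration (\ref{conf}) we have, on $W_k$,
$$
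u=u_{W_k}\Big(1+c_n\sum_{l\ne k}\frac{T_l}{r_{kl}^{n+1}}+O(aT_*)\Big).
$$
\end{lemma}
{\em Proof:} For small $a$ the windows are at positive distances, so the
restriction of $u$ to $W_k$ lies in $\HH_{W_k}$. Testing
$\EE(u,g)=\int g$ with $g\in\HH_{W_k}$ shows that on $W_k$
$$
u=G_{W_k}(1+e_k),\qquad
e_k(x):=c_n\int_{W\setminus W_k}\frac{u(y)\,dy}{|x-y|^{n+1}}\in[0,CT].
$$
Hence $T\le T_*(1+CT)$. As $T<\infty$, we get $T\le2T_*$ for small $a$,
and so $\int_{W_l}u=T_l(1+O(T_*))$. Insert this and
$|x-y|=r_{kl}+O(a)$ into $e_k$, and use the positivity of $G_{W_k}$. \QED

\noindent
{\em Proof of Theorem~\ref{strips}:} On $W\times W$ the kernel of
$\frac\beta2R_\kappa$ is
$\frac{\beta}{4\kappa}-\frac\beta4|x-y|+O(\kappa\rho^2)$. By (\ref{q2}),
(\ref{S}) and (\ref{Gam}), condition (\ref{hyp}) holds for all
$\kappa\le\beta T$ with $F=F_1$, $\lambda=\beta/(4\kappa)$ and
$\varepsilon=CT^2\rho^2$. Here $\varphi\le C(T^{3/4}+T\rho)$. By
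Lemma~\ref{rank}, $\gamma_2=0$ and $\sqrt{\gamma_1}$ lies between the
numbers $\beta S/(4(1\pm2\varepsilon))$. This is (\ref{2D}).

For intervals, (\ref{ball}) and Lemma~\ref{split} give
$T=\frac\pi2(1+O(a^2))\sum_ka_k^2$. Integrating the planar bound of
Lemma~\ref{kernel} over $x_2$ gives $|h(x)|\le C\ln(2+|x|^{-1})$. As
$u\le Ca$, we obtain $(u,F_1u)=O(Ta^2|\ln a|)$. \QED

\section{Explicit asymptotics for layers}

Let now $n=2$. With $C_E$ denoting Euler's constant, define
$$
A:=\frac{8\pi}{\beta}=\frac{4\pi^2}{\sigma},\qquad
\Lambda(r):=-2\ln\frac{re^{C_E}}2,\qquad
\Phi:=\frac A2\,h+\Lambda .
$$

\begin{theorem}\label{layers}
There is $c_0>0$, depending on $\nu$ only, such that the following holds
for every nonempty bounded open $W\subset\R^2$ with $T\ln\rho\le c_0$. The
operator $H$ has exactly one eigenvalue below the threshold, it is simple,
and
\begin{equation}\label{series}
\gamma_1=e^{-A/S}\big(1+O(e^{-1/T})\big),\qquad
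S=\sum_{m=0}^\infty A^{-m}\big(1,G(\Phi G)^m1\big).
\end{equation}
The series converges, its $m$th term being at most
$T(CT^{2/3}+CT\ln\rho)^m$ in modulus. In particular,
\begin{equation}\label{3D}
\ln\gamma_1=-\frac AT+\frac1{T^2}\iint u(x)\Phi(|x-y|)u(y)\,dx\,dy
+O\big(T^{1/3}+T\ln^2\rho\big).
\end{equation}
\end{theorem}
{\em Proof:} We apply Lemma~\ref{rank} with $F=\Phi/A$. On $W\times W$ we
have $|\Phi|\le C(\omega+\ln\rho)$, so
$\varphi\le C(T^{2/3}+T\ln\rho)$. If $\kappa\rho\le1$, the kernel of
$\frac\beta2R_\kappa$ there equals
$$
\frac2AK_0(\kappa r)=\frac{-\ln\kappa^2+\Lambda(r)}A+O(\kappa\rho).
$$
By (\ref{q2}), (\ref{S}) and (\ref{Gam}), condition (\ref{hyp}) holds with
$\lambda=-A^{-1}\ln\kappa^2$ as soon as $\varepsilon\ge C\kappa\rho$. Since
$A/8>2.4$, for small $c_0$ we can take $\varepsilon=e^{-2/T}$ for all
$\kappa^2\le e^{-A/(4T)}$. Hence $\gamma_2=0$. The two values
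$\kappa^2=e^{-A(1\pm2\varepsilon)/S}$ belong to this range, because
$S\le2T$. By the lemma they enclose $\gamma_1$, which proves
(\ref{series}). Finally, $S=T+A^{-1}(u,\Phi u)+O(T\varphi^2)$ gives
(\ref{3D}). \QED

For $N$ windows the result takes a simpler form. Put
\begin{gather*}
I(M):=\iint\frac{u_M(x)u_M(y)}{|x-y|}\,dx\,dy,\\
\Psi(r):=\Lambda(r)+\frac{2\pi}{\sigma}{\sum_{i,j}}'\,
\frac{\mu_{ij}^2}{d_i}\,K_0\Big(r\sqrt{\mu_{ij}^2-1}\Big),\\
\Phi_0:=-\ln\pi-\begin{cases}\dfrac{\zeta(3)}{2\pi^2},&\nu=1,\\[3mm]
\dfrac{\zeta(3)}{2\pi^2}(1+\nu^{-3})
+\pi\displaystyle\int_0^1q^2\cot(\pi\nu q)\,dq,&\nu<1.\end{cases}
\end{gather*}

\begin{corollary}\label{Nwin}
For the configuration (\ref{conf}) in layers,
$$
\ln\gamma_1=-\frac{4\pi^2}{\sigma T_*}+\frac1{T_*^2}\Big[
\frac\pi\sigma\sum_ka_k^5I(M_k)+\Phi_0\sum_kT_k^2
+\sum_{k\ne l}T_kT_l\Psi(r_{kl})\Big]+O(a),
$$
where the last sum runs over ordered pairs. For the unit disc $T=4/3$ and
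$I=16\pi/15$.
\end{corollary}
{\em Proof:} We first show that
\begin{equation}\label{Phi0}
\Phi(r)=\frac{\pi}{\sigma r}+\Phi_0+O(r),\qquad r\to0 .
\end{equation}
By (\ref{h2}), the logarithms in $\Phi$ cancel, and an expansion of this
form holds with the constant $\frac\pi\sigma(2\pi h_1(0)-1)$. Fourier
inversion in polar coordinates gives
$$
2\pi h_1(0)-1=\lim_{\epsilon\to0,\ \Xi\to\infty}\Big[\frac23\Xi^3-\Xi
+\beta\ln\epsilon-\int_\epsilon^\Xi M(\xi^2)\,\xi\,d\xi\Big].
$$
Substitute $q=|\xi^2-1|^{1/2}$. The $i$th layer contributes to the last
integral
$$
\int_0^{\sqrt{1-\epsilon^2}}q^2\cot(d_iq)\,dq
+\frac13(\Xi^2-1)^{3/2}+\frac{\zeta(3)}{2d_i^3}+o(1).
$$
If $d_i=\pi$, the first term is $\pi^{-1}\ln(\pi\epsilon^2)+o(1)$. This
follows by integration by parts from $\int_0^1q\ln(2\sin\pi q)\,dq=0$. The
divergent terms cancel, and the constant equals $\Phi_0$.

Now we evaluate (\ref{3D}), where $T_*\asymp a^3$. By Lemma~\ref{split},
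$$
-\frac AT=-\frac A{T_*}+\frac{A}{2\pi T_*^2}\sum_{k\ne l}
\frac{T_kT_l}{r_{kl}^3}+O(a).
$$
In the second term of (\ref{3D}), the set $W_k\times W_l$ with $k\ne l$
contributes $T_*^{-2}T_kT_l\Phi(r_{kl})+O(a)$. By (\ref{h1}),
$\Phi(r)+A/(2\pi r^3)=\Psi(r)$. By (\ref{Phi0}), the set $W_k\times W_k$
contributes
$T_*^{-2}\big(\frac\pi\sigma a_k^5I(M_k)+\Phi_0T_k^2\big)+O(a)$. Summing
gives the formula.

For the unit disc, the radial function $|x|^{-1}*u$ has the Laplacian
$-2\pi\sqrt{-\Delta}\,u=-2\pi$ in the disc, and by (\ref{ball}) its value
at the centre is $\pi$. It therefore equals $\frac\pi2(2-|x|^2)$ there,
and the values of $T$ and $I$ follow by integration. \QED

\noindent
Taking $N=1$, $\nu=1$ and restoring $d$, we obtain (\ref{disc}).

\begin{remark}
{\rm For $n=2$ the exponents in Theorem~\ref{main} are optimal for the
potential (\ref{V}). Let $W$ be a disc of radius $a\to0$. By (\ref{h2}),
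$w:=\frac12h*u\asymp a^2$ on $W$. The proof of (\ref{series}) also applies
to the Birman--Schwinger operator of $-\Delta-V$, with $G$ replaced by
multiplication by $u(1+w)$ and $\Phi$ by $\Lambda$. It gives
$\ln E_1(V)=-A/\tilde S+O(e^{-1/T})$ for the corresponding series
$\tilde S$. Comparing the series, we find
$S-\tilde S=(w,Gw)+O(a^8|\ln a|)\asymp a^7$. Hence
$\ln(\gamma_1/E_1(V))\asymp a\asymp t^{1/3}$. By part (c) of the proof of
Theorem~\ref{main}, (\ref{all}) then cannot hold with $\delta=o(t^{4/3})$.}
\end{remark}

We finally let the windows move apart without any restriction.

\begin{theorem}\label{range}
Consider a sequence of nonempty open sets in $\R^2$ with $T\to0$.

{\rm(i)} We have $\limsup T\ln\gamma_1\le-A$. The limit
$T\ln\gamma_1\to-A$ holds if and only if, for every $\epsilon>0$,
\begin{equation}\label{crit}
\frac1{T^2}\iint_{|x-y|>e^{\epsilon/T}}u(x)u(y)\,dx\,dy\to0 .
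\end{equation}

{\rm(ii)} If $\limsup T\ln\rho<A$, then eventually $\gamma_2=0$, so there
is exactly one bound state. The constant $A$ cannot be increased.
\end{theorem}
{\em Proof:} By (\ref{all}), all the $\gamma_j$ are enclosed between
$E_j(\alpha u)$ for two couplings $\alpha=4\pi/A+o(1)$. For
$L:=\ln\kappa^{-1}>0$ we have
$K_0(\kappa r)=(L-\ln_+r)_++O(1+\ln_+r^{-1})$. By Lemma~\ref{schur}, the
Birman--Schwinger operator of $\alpha u$ differs from the one with the
kernel
\begin{equation}\label{BS}
\frac{\alpha}{2\pi}\,u(x)^{1/2}\big(L-\ln_+|x-y|\big)_+\,u(y)^{1/2}
\end{equation}
by $o(1)$ in norm, uniformly in $\kappa$. Here $\alpha/2\pi\to2/A$.

(i) By continuity, $\gamma_1=E_1(\alpha u)$ for some
$\alpha=4\pi/A+o(1)$. Take $\kappa^2=\gamma_1$, and let $\mathcal K$ be the
operator with the kernel $(1-L^{-1}\ln_+|x-y|)_+\in[0,1]$ on the
probability space $(W,T^{-1}u\,dx)$. The Birman--Schwinger principle gives
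$2TL\|\mathcal K\|\to A$. If $m$ is the mean of this kernel, the constant
trial function and the Hilbert--Schmidt norm show that
$m\le\|\mathcal K\|\le\sqrt m\le1$. Hence $\liminf2TL\ge A$. Moreover,
$2TL\to A$ if and only if $m\to1$, that is, $L^{-1}\ln_+|x-y|\to0$ in
probability. In that case $TL$ is bounded, and (\ref{crit}) follows.
Conversely, (\ref{crit}) implies $m\to1$ because $L^{-1}\le CT$.

(ii) For $L>\ln\rho$, subtract from (\ref{BS}) the rank--one kernel in
which the middle factor is replaced by $L-\frac12\ln\rho$. The remainder
has norm at most $(1+o(1))A^{-1}T\ln\rho$, which is eventually below a
constant less than one. So $\NN(\kappa)\le1$ for all small $\kappa$.

Conversely, take two equal shrinking discs at a distance $e^\ell$, with
$T\ell\to A'>A$. Compress (\ref{BS}) to the span of the restrictions of
$u^{1/2}$ to the two discs. For large $L$ this gives the matrix
$$
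\frac{\alpha T}{4\pi}\begin{pmatrix}L&L-\ell\\ L-\ell&L\end{pmatrix}+o(1).
$$
Its smaller eigenvalue tends to $A'/A>1$, so eventually $\gamma_2>0$. \QED

\section{Conclusions}

Theorem~\ref{main} justifies the analogy on which (\ref{conj}) was based.
To leading order a window set acts as a well of depth
$\sigma\pi^2d^{-3}u_W(x)$, which is indeed proportional to the linear size
of the window. With the correction in (\ref{V}), the well reproduces the
ground--state gap asymptotically for every family of window sets for which
the gap tends to zero.

For $N$ windows with fixed centres and independent sizes,
Theorem~\ref{strips} and Corollary~\ref{Nwin} give
$$
c_{2,k}=\frac{\sigma\pi^3}{4d^2},\qquad
c_{3,k}=\frac{\sigma\pi}{4d^3}\,T(M_k);
$$
the first value agrees with \cite{P1}. The coefficients do not depend on
the centres. They depend on the shapes only through $T(M_k)$, and on $\nu$
only through the jump of $\sigma$ at $\nu=1$.

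For strips, the ratio of the two sides of (\ref{conj}) tends to one. For
layers, this is true of their logarithms, which fixes the $c_{3,k}$. The
ratio of the two sides themselves lies between $e^{c/a}$ and $e^{C/a}$, so
no choice of coefficients makes (\ref{conj}) an asymptotic equality for
the gap. Corollary~\ref{Nwin} is the corrected statement. In it the
centres enter through the pair potential $\Psi$ in the prefactor.

Two limitations remain. For excited states we control the coupling
constant, as in (\ref{all}), and make no claim about the ratio
$\gamma_j/E_j(V)$. Also, our constants are not uniform in $\nu$. We expect
that the crossover $\nu\to1$ requires an effective operator with two
channels.

\end{document}
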